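\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathscr H}
\newcommand{\Sg}{\mathcal S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\boldsymbol\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[One-phase free boundaries on RCD spaces]{A Short Proof of the Regularity of One-phase Free Boundaries on RCD Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

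\begin{abstract}
In this paper, we give a short proof of the regularity theorems of Chan, Zhang and Zhu for the vector-valued one-phase Bernoulli problem on a non-collapsed $RCD(K,N)$ space: minimizers are locally Lipschitz, and the free boundary is a biH\"older $(N-1)$-manifold outside a relatively closed set of dimension at most $N-3$. The proof uses neither sets of finite perimeter nor a Weiss density on $RCD$ spaces. Their statement has one more clause, that the exceptional set is discrete when $N=3$. We show in an appendix that this clause is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The variational study of the one-phase Bernoulli problem starts with Alt and Caffarelli \cite{AC81}. Chan, Zhang and Zhu \cite{CZZ} carried it over to non-smooth spaces with a lower Ricci bound. Our purpose is to prove their regularity theorems by a shorter route.

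Let $(X,d,\mu)$ be an $RCD(K,N)$ space with $N\in(1,\infty)$, and let $\Omega\subset X$ be a bounded domain. Given a measurable $Q$ with $0<Q_{\min}\le Q\le Q_{\max}<\infty$, put
\[
J_Q(\bu)=\int_\Omega\big(|\nabla\bu|^2+Q\chi_{\{|\bu|>0\}}\big)\,d\mu,
\qquad \bu\in W^{1,2}(\Omega,[0,\infty)^m).
\]

\begin{definition}
A map $\bu$ is a \emph{local minimizer} if there is $\varepsilon_\bu>0$ such that $J_Q(\bu)\le J_Q(\bv)$ whenever $\bv$ has nonnegative components, $\bv-\bu\in W^{1,2}_0(\Omega,\R^m)$, and
\begin{equation}\label{eq:dist}
\|\bu-\bv\|_{W^{1,2}}+\|\chi_{\{|\bu|>0\}}-\chi_{\{|\bv|>0\}}\|_{L^1}<\varepsilon_\bu .
\end{equation}
It is a \emph{minimizer} if $\varepsilon_\bu=\infty$. Its \emph{free boundary} is $F(\bu)=\Omega\cap\partial\{|\bu|>0\}$.
\end{definition}

\subsection{The problem on Euclidean spaces}
For $m=1$, Lipschitz continuity and the smoothness of flat free boundaries were proved in \cite{AC81}. Weiss \cite{Wei99} showed that blow-ups are homogeneous and bounded the dimension of the singular set. The vector-valued theory is due to Caffarelli, Shahgholian and Yeressian \cite{CSY18} and to Mazzoleni, Terracini and Velichkov \cite{MTV20}; see also \cite{DST20}. As in \cite{CZZ}, the Euclidean $\varepsilon$-regularity theorem is taken as known.

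\subsection{The problem on $RCD$ spaces and the main results}
Since \cite{CZZ}, Lin \cite{Lin23} has proved Lipschitz continuity of scalar minimizers on collapsed spaces by a blow-up argument. Wang \cite{W26} has studied the singular strata and the case of two-sided Ricci bounds. Bellati and Wang \cite{BW26} have obtained Minkowski estimates from a parabolic Weiss formula, for limits of scalar minimizers on smooth manifolds.

The first result is \cite[Theorem 1.4]{CZZ}, without its non-collapsing hypothesis.

\begin{theorem}[Lipschitz regularity]\label{thm:lip}
Let $\bu$ be a local minimizer and $B_R(x)\subset\Omega$. Then each $u_i$ is Lipschitz on $B_{R/4}(x)$, with a constant depending only on $N,K,\Omega,R,Q_{\max},\varepsilon_\bu$ and $\int_{B_R(x)}|\bu|\,d\mu$.
\end{theorem}

The main theorem concerns non-collapsed spaces, meaning that $\mu=\Hm^N$. We write $ncRCD(K,N)$ for these, and $\partial X$ for the boundary in the sense of \cite{DPG18}.

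\begin{theorem}[Regularity of the free boundary]\label{thm:main}
Let $X$ be $ncRCD(K,N)$ and $\Omega\cap\partial X=\emptyset$. Let $Q\in C(\Omega)$, and let $\bu$ be a minimizer. For each $\varepsilon>0$ there is a relatively open set $O_\varepsilon\subset F(\bu)$ with these properties.
\begin{enumerate}
\item Each $x\in O_\varepsilon$ has a radius $r_x>0$ such that, for $y\in F(\bu)\cap B_{r_x}(x)$ and $r<r_x$, the ball $B_r(y)$ is $\varepsilon r$-close to $B_r(0^N)\subset\R^N$ in the pointed measured Gromov--Hausdorff sense, and $F(\bu)\cap B_r(y)$ is $\varepsilon r$-close to $B_r(0^{N-1})$ in the Gromov--Hausdorff sense.
\item $\dim_{\Hm}(F(\bu)\setminus O_\varepsilon)\le N-3$. If $N=2$, then $O_\varepsilon=F(\bu)$.
\end{enumerate}
For small $\varepsilon$, the set $O_\varepsilon$ is an $(N-1)$-manifold with $C^\alpha$-biH\"older charts, where $\alpha\to1$ as $\varepsilon\to0$.
\end{theorem}

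A point of $F(\bu)$ is \emph{regular} if, in every blow-up there, the space is $\R^N$ and the free boundary is a hyperplane. The other points form the singular set $\Sg(\bu)$.

\begin{corollary}\label{cor:main}
Under the same hypotheses, $\dim_{\Hm}\Sg(\bu)\le N-3$.
\end{corollary}

These are Theorem 1.9 and Corollary 1.11 of \cite{CZZ}, with the same hypotheses and with every conclusion but one. It is also asserted there that $F(\bu)\setminus O_\varepsilon$ is discrete when $N=3$. The argument in \cite[Section 8]{CZZ} treats a first blow-up as homogeneous, a property recorded as unknown in \cite{BW26}. We prove discreteness under that assumption in Remark \ref{rem:three}. Without it, the assertion fails.

\begin{theorem}[Failure of discreteness]\label{thm:ex}
There are an $ncRCD(-1,3)$ space without boundary, a scalar minimizer $u$ with $Q\equiv1$, and distinct points $x_j\in F(u)$ converging to $x_0\in F(u)$, such that all the $x_j$ have the same non-Euclidean tangent cone. Hence, for small $\varepsilon$, no open set $O_\varepsilon$ with property {\rm(1)} has discrete complement in $F(u)$. Moreover, some blow-up of $u$ at $x_0$ is not homogeneous.
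\end{theorem}

Sections \ref{sec:lip}--\ref{sec:reg} prove Theorems \ref{thm:lip} and \ref{thm:main}. They use no result of \cite{CZZ} and do not depend on the appendix, which contains the example. There are three simplifications.

\begin{itemize}
\item A telescoping sum shows that $\bu$ is uniformly within $Cr$ of its harmonic replacement at scale $r$. This gives continuity and linear growth together. It replaces the H\"older estimate, Stokes formulas, Laplacian comparison and mean value inequality of \cite{CZZ}, and the blow-up argument of \cite{Lin23}.
\item We measure flatness on the free boundary itself. Only uniform convergence of minimizers is then needed. Density estimates, perimeter measures and the convergence of energies play no role.
\item In the dimension reduction we first simplify the space, asking nothing of the solution, until it is the product of $\R^{N-2}$ and a flat two-dimensional cone. Homogeneity is used only there, where it is a classical computation. One explicit competitor then replaces the theorem of Allen and Chang-Lara \cite{ACL15}.
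\end{itemize}

\begin{remark}
The individual devices are old. Harmonic replacement and truncated competitors go back to \cite{AC81}, and the dyadic summation is Campanato's. Nondegeneracy by iteration is in the manner of De Giorgi; compare \cite{DT15,Vel23}. Comparison with the homogeneous extension is from \cite{Wei99}. The reduction by Hausdorff content is Federer's, as adapted in \cite{CC97,DPG18,CZZ}. Unfolding a cone into the plane is the idea of \cite{ACL15}. The example uses the slowly varying cones of Colding and Naber \cite{CN13}. That a free boundary can contain the vertex of a three-dimensional cone was found by Allen \cite{All17}.
\end{remark}

\section{Preliminaries}

\subsection{Harmonic functions on $RCD(K,N)$ spaces}
Let $B_r$ be a ball with $r\le r_*:=\min\{1,\operatorname{diam}X/8\}$. The following facts hold with $C=C(K,N)$; see \cite{BB11}, and \cite{ZZ16} for the gradient bound. The measure is doubling at these scales, and $\|f\|_{L^2}\le Cr\|\nabla f\|_{L^2}$ for $f\in W_0^{1,2}(B_r)$. Each $f\in W^{1,2}(B_r)$ has a harmonic replacement with the same boundary values, which is nonnegative if $f$ is. If $f\ge0$ is subharmonic and $h\ge0$ is harmonic in $B_r$, then
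\begin{gather}
\sup_{B_{r/2}}f\le C\fint_{B_r}f,\qquad
\int_{B_{3r/4}}|\nabla f|^2\le \frac C{r^2}\int_{B_r}f^2,\label{eq:sub}\\
\sup_{B_{r/2}}\,(h+r\Lip h)\le C\inf_{B_{r/2}}h.\label{eq:CY}
\end{gather}
Here $\Lip h$ is the pointwise Lipschitz constant.

\subsection{Non-collapsed spaces and their limits}
Let $S_a$ be the circle of length $a\in(0,2\pi]$, and put $M_a=\R^{N-2}\times C(S_a)$. Thus $M_{2\pi}=\R^N$.

\begin{proposition}\label{prop:nc}\leavevmode
\begin{enumerate}
\item \cite{DPG18} Pointed $ncRCD(K_j,N)$ spaces $(X_j,d_j,p_j)$ with $K_j\to0$ and $\inf_j\Hm^N(B_1(p_j))>0$ subconverge, together with their measures, to an $ncRCD(0,N)$ space $(Y,p)$. If $Y=\R^N$, then $(X_j,d_j/r_j,p_j)\to\R^N$ for all $r_j\in(0,1]$, by the Bishop--Gromov inequality and volume rigidity.
\item \cite{DPG18,Gig13} Tangent cones are metric cones. Those of $\R^k\times C(Z)$ at points outside $\R^k\times\{o\}$ have the form $\R^{k+1}\times C(Z')$.
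\item \cite{BNS22,KL16} Tangent cones at points outside $\partial X$ have no boundary. An $ncRCD(0,N)$ cone $\R^{N-2}\times C(Z)$ without boundary is some $M_a$.
\item \cite{AH17,AH18} In {\rm(1)}, each $\bp\in W_0^{1,2}(B_R(p),\R^m)$ is a strong $W^{1,2}$-limit of maps $\bp_j\in W_0^{1,2}(B_R(p_j),\R^m)$. If uniformly Lipschitz maps $\bu_j$ converge locally uniformly, and $G$ is bounded and Lipschitz, then the integrals over $B_R(p_j)$ of $|\nabla\bp_j|^2$, $\langle\nabla\bu_j,\nabla\bp_j\rangle$ and $G(\bu_j+\bp_j)$ converge to the corresponding integrals on $Y$.
\end{enumerate}
\end{proposition}

We need two standard properties of the Hausdorff content $\Hm^s_\infty$; see \cite{DPG18}. It is upper semicontinuous under Hausdorff convergence of compact sets, and
\begin{equation}\label{eq:content}
\limsup_{r\to0}r^{-s}\Hm^s_\infty(E\cap B_r(x))>0\quad\text{for $\Hm^s$-a.e. }x\in E.
\end{equation}
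We also use the metric Reifenberg theorem \cite[Appendix 1]{CC97}. For each $n$ and $\alpha<1$ there is $\varepsilon>0$ with the following property. If all small balls $B_r(y)$ near a point of a locally complete metric space are $\varepsilon r$-close to $B_r(0^n)$, then a neighborhood of that point is $C^\alpha$-biH\"older to an open subset of $\R^n$.

\subsection{Euclidean improvement of flatness}
We write $J=J_1$. A \emph{half-plane solution} on $\R^N$ is a translate of $\xi(e\cdot x)^+$, with $\xi$ and $e$ unit vectors. A map $\bv$ is \emph{$\epsilon$-flat} in $B_r(0)$ if, for some such $\xi$ and $e$, we have in this ball $|\bv-\xi(e\cdot x)^+|\le\epsilon r$, and $\bv=0$ where $e\cdot x<-\epsilon r$.

\begin{theorem}[\cite{CSY18,MTV20}; in this form {\cite[Lemma 3.3]{DST20}}]\label{thm:flat}
There are $\epsilon_0,\tau_0\in(0,1)$, depending on $N$ and $m$, with the following property. If a minimizer $\bv$ of $J$ with $0\in F(\bv)$ is $\epsilon$-flat in $B_1\subset\R^N$, and $\epsilon\le\epsilon_0$, then it is $\epsilon/2$-flat in $B_{\tau_0}$.
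\end{theorem}

\section{Lipschitz continuity of local minimizers}\label{sec:lip}

In this section we use only that $0\le Q\le Q_{\max}$. Put $q=\sqrt{Q_{\max}}$.

\begin{lemma}[Harmonic approximation]\label{lem:approx}
Let $\bu$ be a local minimizer. There is $r_0>0$, depending only on $N,K,\Omega,q,\varepsilon_\bu$, such that for $B_r(y)\Subset\Omega$ and $r\le r_0$ the harmonic replacement $\bh$ of $\bu$ in $B_r(y)$ satisfies
\begin{equation}\label{eq:approx}
|\bu-\bh|\le Cqr\quad\text{in }B_{r/2}(y).
\end{equation}
Moreover, $\bu$ is continuous, and it is harmonic in $\{|\bu|>0\}$.
\end{lemma}

\begin{proof}
Write $B=B_r(y)$ and $E=\int_B|\nabla(\bu-\bh)|^2$. For $0<t\le1$ the competitor $\bv_t=\bu+t(\bh-\bu)$ satisfies
\begin{equation}\label{eq:vt}
J_Q(\bv_t)-J_Q(\bu)\le-(2t-t^2)E+q^2\mu(B\cap\{\bu=0\}).
\end{equation}
Suppose $E>q^2\mu(B)$ and take $t=q^2\mu(B)/E$. The right side of \eqref{eq:vt} is then negative. The distance \eqref{eq:dist} from $\bu$ to $\bv_t$ is at most $Cq\mu(B)^{1/2}+\mu(B)$, which is less than $\varepsilon_\bu$ if $r_0\le r_*$ is small. This is a contradiction. So $E\le q^2\mu(B)$, and the Poincar\'e inequality gives
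\begin{equation}\label{eq:L1}
\fint_B|\bu-\bh|\le Cqr .
\end{equation}

Let $z\in B_{r/2}(y)$ be a Lebesgue point of $\bu$. Put $B^0=B$ and $B^k=B_{2^{-k}r}(z)$ for $k\ge1$, and let $\bh_k$ be the harmonic replacement in $B^k$. By \eqref{eq:sub}, doubling and \eqref{eq:L1},
\begin{gather*}
|\bh_k(z)-\bh_{k+1}(z)|\le C\fint_{B^{k+1}}|\bh_k-\bh_{k+1}|\le Cq2^{-k}r,\\
|\bh_k(z)-\bu(z)|\le C\fint_{B^k}|\bh_k-\bu(z)|\longrightarrow0.
\end{gather*}
Summing over $k$ proves \eqref{eq:approx} almost everywhere. Since $\bh$ is continuous and $r$ is arbitrarily small, $\bu$ has zero essential oscillation at each point. It therefore has a continuous representative. Finally, if $\mu(B\cap\{\bu=0\})=0$, then \eqref{eq:vt} with small $t$ gives $E=0$.
\end{proof}

The last sentence of the proof and \eqref{eq:CY} also show that
\begin{equation}\label{eq:zero}
\{\bu=0\}\text{ has positive measure in every ball centered on }F(\bu).
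\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $r_1=\min\{r_0,R/8\}$, $y\in B_{R/2}(x)$ and $\rho=\dist(y,\{\bu=0\})$. If $\rho\ge r_1/4$, then \eqref{eq:CY} gives $\Lip u_i(y)\le Cr_1^{-1}\fint_{B_{r_1/8}(y)}|\bu|$. By doubling, this bound has the required dependence.

Otherwise let $z$ be a zero of $\bu$ nearest to $y$. For $r\le r_1$, the replacement in $B_r(z)$ has $|\bh(z)|\le Cqr$ by \eqref{eq:approx}. Hence \eqref{eq:CY} and \eqref{eq:approx} give
\[
|\bu|\le Cqr\quad\text{in }B_{r/2}(z).
\]
If $\rho=0$, let $r\to0$. If $\rho>0$, take $r=4\rho$ and apply \eqref{eq:CY} in $B_\rho(y)$. In both cases $\Lip u_i(y)\le Cq$. Geodesics between points of $B_{R/4}(x)$ stay in $B_{R/2}(x)$, and we integrate along them.
\end{proof}

\section{Nondegeneracy and compactness}

\begin{lemma}[Nondegeneracy]\label{lem:nd}
There is $c=c(K,N,m,Q_{\min})>0$ with the following property. If $\bu$ is a minimizer, $B_r(x)\subset\Omega$, $r\le r_*$ and $|\bu|\le cr$ in $B_r(x)$, then $\bu=0$ in $B_{r/2}(x)$.
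\end{lemma}

\begin{proof}
Replacing $u_i$ by $(u_i-t\phi)^+$, with $t,\phi\ge0$, does not enlarge $\{|\bu|>0\}$. Letting $t\to0$ shows that $u_i$ is subharmonic.

Fix $y\in B_{r/2}(x)$, and put $\sigma(\rho)=\rho^{-1}\sup_{B_\rho(y)}|\bu|$ for $\rho\le r/2$. Compare $\bu$ with $(1-\phi)\bu$, where $\phi$ is a cutoff equal to $1$ on $B_{\rho/2}(y)$ and supported in $B_{3\rho/4}(y)$. The second inequality in \eqref{eq:sub} gives
\[
Q_{\min}\,\mu\big(B_{\rho/2}(y)\cap\{|\bu|>0\}\big)\le\int_{B_{3\rho/4}(y)}|\nabla((1-\phi)\bu)|^2\le C\sigma(\rho)^2\mu(B_\rho(y)).
\]
The first inequality in \eqref{eq:sub} now gives $\sigma(\rho/4)\le C\sigma(\rho)^3/Q_{\min}$. If $c$ is small, then $\sigma(4^{-k}r/2)\le2c$ for all $k$ by induction. So $\bu(y)=0$.
\end{proof}

From now on all spaces are non-collapsed. Call a sequence $(X_j,p_j,\bu_j)$ \emph{admissible} if:
\begin{itemize}
\item $(X_j,p_j)$ is as in Proposition \ref{prop:nc}(1);
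\item $\bu_j$ minimizes $J_{Q_j}$ in $B_{R_j}(p_j)$, where $R_j\to\infty$ and $Q_j\to1$ uniformly on balls of fixed radius about $p_j$;
\item the $\bu_j$ are uniformly Lipschitz, and $p_j\in F(\bu_j)$.
\end{itemize}
The \emph{rescaling} of $\bu$ at $x\in F(\bu)$ and scale $r$ is the map $\bu/(r\sqrt{Q(x)})$ on $(X,d/r,x)$. It minimizes $J_{Q/Q(x)}$. If $Q$ is continuous, rescalings at $x$ with $r_j\to0$ form an admissible sequence, by Theorem \ref{thm:lip}. Their limits are the \emph{blow-ups} at $x$. An \emph{entire minimizer} is a globally Lipschitz map that minimizes $J$ on every ball.

\begin{lemma}[Compactness]\label{lem:cpt}
An admissible sequence subconverges locally uniformly to an entire minimizer $\bv$ on the limit space $(Y,p)$. Moreover, $F(\bu_j)\to F(\bv)$ locally in the Hausdorff sense.
\end{lemma}

\begin{proof}
The limit exists by the Arzel\`a--Ascoli theorem. Let $\bv+\bp$ be a competitor in $B_R(p)$, and take $\bp_j$ from Proposition \ref{prop:nc}(4). Let $\phi_j=\min\{1,(R+1-d_j(p_j,\cdot))^+\}$ and $0<t<1$. Compare $\bu_j$ with the map whose components are $(u_{j,i}+\varphi_{j,i}-t\phi_j)^+$. Outside $B_R(p_j)$ this map vanishes wherever $\bu_j$ does. Inside, it vanishes wherever $|\bu_j+\bp_j|\le t$. With $G_t(\xi)=\min\{1,|\xi|/t\}$, we obtain
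\[
0\le\int_{B_R(p_j)}\Big(2\langle\nabla\bu_j,\nabla\bp_j\rangle+|\nabla\bp_j|^2+Q_j\big(G_t(\bu_j+\bp_j)-G_t(\bu_j)\big)\Big)+Ct,
\]
where $C$ is independent of $j$ and $t$. Letting $j\to\infty$ and then $t\to0$ gives $J(\bv)\le J(\bv+\bp)$ on $B_R(p)$.

Limits of points of $F(\bu_j)$ lie in $F(\bv)$, by Lemma \ref{lem:nd}. Conversely, let $x_j\to x\in F(\bv)$. Suppose that $B_r(x_j)$ misses $F(\bu_j)$ for a fixed small $r$ and infinitely many $j$. Then $\bu_j$ is harmonic there and $\bu_j(x_j)\to0$. By \eqref{eq:CY}, $\bv$ vanishes near $x$, which is absurd.
\end{proof}

\section{Regularity of the free boundary}\label{sec:reg}

\subsection{Flat limits}
Call an entire minimizer \emph{planar} if it is defined on $\R^N$ and its free boundary is a hyperplane. Let $\eta$ be a compactly supported Lipschitz function on $\R^N$. Since $|\nabla(x_1+\eta)|^2=|\nabla\eta|^2+2\partial_1(x_1+\eta)-1$, for $\xi\ne0$ we have, on any large ball,
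\begin{multline}\label{eq:calib}
J\big(\xi(x_1+\eta)^+\big)-J(\xi x_1^+)\\
=|\xi|^2\int_{\{x_1+\eta>0\}}|\nabla\eta|^2+(1-|\xi|^2)\int\big(\chi_{\{x_1+\eta>0\}}-\chi_{\{x_1>0\}}\big).
\end{multline}
A planar minimizer is a half-plane solution. Indeed, it is linear on each side of the hyperplane, by reflection and Liouville's theorem. It vanishes on one side by \eqref{eq:zero}. Finally, \eqref{eq:calib} applied to $t\eta$ with $t\to0^\pm$ forces $|\xi|=1$.

Fix a distance $\mathbb D$ that metrizes pointed Gromov--Hausdorff convergence of proper metric spaces, and set
\[
\Theta(\bu,x,r)=\mathbb D\big((\overline{F(\bu)},d/r,x),(\R^{N-1},0)\big).
\]
By Lemma \ref{lem:cpt}, $\Theta$ is continuous along convergent admissible sequences. An entire minimizer on $\R^N$ has $\Theta=0$ exactly when it is planar.

\begin{lemma}\label{lem:liou}
There is $\delta_0=\delta_0(N,m,L)>0$ with the following property. An $L$-Lipschitz entire minimizer $\bv$ on $\R^N$ with $0\in F(\bv)$ is planar if $\Theta(\bv,0,r)\le\delta_0$ for all large $r$.
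\end{lemma}

\begin{proof}
For small $\delta_0$, the bound $\Theta(\bv,0,r)\le\delta_0$ implies that $\bv$ is $\epsilon_0$-flat in $B_r$. Otherwise rescaled counterexamples would converge to a half-plane solution by Lemma \ref{lem:cpt}, and would be eventually $\epsilon_0$-flat by Lemma \ref{lem:nd}. Now apply Theorem \ref{thm:flat} $k$ times, starting from $r=\tau_0^{-k}\rho$. Then $\bv$ is $2^{-k}\epsilon_0$-flat in $B_\rho$, for every $\rho$ and all large $k$.
\end{proof}

Let $O_\varepsilon$ be the set of \emph{all} $x\in F(\bu)$ that admit a radius $r_x$ as in Theorem \ref{thm:main}(1). Closeness is measured, as usual, after rescaling to unit radius. This set is relatively open and is unchanged by rescaling. Put $\Sg_\varepsilon(\bu)=F(\bu)\setminus O_\varepsilon$.

\begin{proposition}[$\varepsilon$-regularity]\label{prop:eps}
If an admissible sequence has a planar limit, then for each $\varepsilon>0$ we have $p_j\notin\Sg_\varepsilon(\bu_j)$ for large $j$.
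\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are $y_j\in F(\bu_j)$ with $d_j(y_j,p_j)\to0$, and radii $r_j\to0$, at which the closeness in Theorem \ref{thm:main}(1) fails. By Proposition \ref{prop:nc}(1), all rescalings of $X_j$ at $y_j$ with scales at most $1$ converge to $\R^N$. So the failure concerns the free boundary, and we may assume $\Theta(\bu_j,y_j,r_j)>\delta$ for some $\delta\in(0,\delta_0]$.

Choose $\rho_j\le1$ with $\Theta(\bu_j,y_j,\rho_j)>\delta$ and larger than half the supremum of such scales. Then $\rho_j\to0$, because the original limit is planar. The rescalings at $(y_j,\rho_j)$ subconverge to an entire minimizer $\bv$ on $\R^N$ with
\[
\Theta(\bv,0,1)\ge\delta,\qquad\Theta(\bv,0,r)\le\delta\quad\text{for }r\ge2 .
\]
This contradicts Lemma \ref{lem:liou}.
\end{proof}

In particular, a point of $\Sg_\varepsilon(\bu)$ has no planar blow-up. A point lying in every $O_\varepsilon$ is clearly regular. Hence
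\begin{equation}\label{eq:union}
\Sg(\bu)=\bigcup_{\varepsilon>0}\Sg_\varepsilon(\bu)=\bigcup_{k\ge1}\Sg_{1/k}(\bu).
\end{equation}

\begin{corollary}\label{cor:fed}
Let $s\ge0$, $\Hm^s(\Sg(\bu))>0$ and $\Hm^s(A)=0$. Then some blow-up $\bv$ at some $x\in\Sg(\bu)\setminus A$ satisfies $\Hm^s(\Sg(\bv))>0$.
\end{corollary}

\begin{proof}
By \eqref{eq:union}, $\Hm^s(\Sg_\varepsilon(\bu))>0$ for some $\varepsilon$. Choose $x\notin A$ where \eqref{eq:content} holds for this set, and blow up along radii $r_j$ realizing the upper limit. After rescaling, the compact sets $\Sg_\varepsilon(\bu)\cap\overline B_{r_j}(x)$ subconverge to a set $E$ with $\Hm^s_\infty(E)>0$.

Let $y\in E$. By a diagonal argument, each blow-up of $\bv$ at $y$ is a limit of rescalings of $\bu$ at points of $\Sg_\varepsilon(\bu)$. By Proposition \ref{prop:eps} it is not planar. So $E\subset\Sg(\bv)$.
\end{proof}

\subsection{Minimizers on the model spaces}
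The space $M_a$ is flat outside $\R^{N-2}\times\{o\}$ and is biLipschitz to $\R^N$, so calculus on it is classical. ``Homogeneous'' means homogeneous of degree one about the base point.

\begin{lemma}\label{lem:weiss}
Every blow-up of an entire minimizer $\bv$ on $M_a$ is homogeneous.
\end{lemma}

\begin{proof}
Small balls $B_r$ about a point $x\in F(\bv)$ are cones with vertex $x$. Comparison with the homogeneous extension of $\bv|_{\partial B_r}$ gives, for a.e.\ small $r$,
\[
J(\bv;B_r)\le\frac rN\int_{\partial B_r}\big(|\nabla\bv|^2-|\partial_r\bv|^2+r^{-2}|\bv|^2+\chi_{\{|\bv|>0\}}\big).
\]
Hence the bounded function $W(r)=r^{-N}J(\bv;B_r)-r^{-N-1}\int_{\partial B_r}|\bv|^2$ satisfies
\begin{equation}\label{eq:weiss}
W'(r)\ge r^{-N}\int_{\partial B_r}|\partial_r\bv-\bv/r|^2 .
\end{equation}
The integral of the right side over $(0,\rho)$ is scale invariant and tends to $0$ with $\rho$. By weak lower semicontinuity, it vanishes for every blow-up.
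\end{proof}

\begin{lemma}\label{lem:2d}
Let $\bv\not\equiv0$ be a homogeneous entire minimizer on $M_a$ that does not depend on $z\in\R^{N-2}$. Then $a=2\pi$ and $\bv$ is planar.
\end{lemma}

\begin{proof}
In polar coordinates on $C(S_a)$ we have $\bv=\rho\,\mathbf g(\theta)$, with $\mathbf g''+\mathbf g=0$ where $\mathbf g\ne0$. By \eqref{eq:zero}, $\mathbf g$ vanishes on a set of positive length. Each component of $\{\mathbf g\neq0\}$ is then an arc of length $\pi$. So there is exactly one such arc, and $a>\pi$.

View $M_a$ as the region $\{|\theta|\le a/2\}\subset\R^N$ with its two faces glued. Then $\bv=\xi x_1^+$, where $x_1=\rho\cos\theta$. Blowing up at a free boundary point with $\rho>0$ shows that $|\xi|=1$.

Suppose $a<2\pi$, and let $D=\{|\theta|>a/2\}$ be the missing wedge. For $\eta=\eta(z,\rho)$ with compact support, $\xi(x_1+\eta)^+$ is a competitor on $M_a$. Its energy on $M_a$ is its Euclidean energy minus its energy on $D$, whereas $x_1^+=0$ on $D$. So minimality and \eqref{eq:calib} give
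\[
|D\cap\{x_1+\eta>0\}|\le\int_{\R^N}|\nabla\eta|^2 .
\]
Take $\eta=\phi(z/T)\zeta(\rho)$, where $\phi$ and $\zeta$ are cutoffs equal to $1$ on the unit balls. Divide by $T^{N-2}$ and let $T\to\infty$. We get $2\pi-a\le C_N\int_{\R^2}|\nabla\zeta|^2$. A logarithmic cutoff makes the right side arbitrarily small, a contradiction.
\end{proof}

\subsection{The size of the singular set}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Property (1) holds by the definition of $O_\varepsilon$, and the Reifenberg theorem gives the charts. By \eqref{eq:union}, it remains to show that $\Hm^s(\Sg(\bu))=0$ whenever $s\ge0$ and $s>N-3$. For $N=2$ this includes $s=0$. Call a minimizer \emph{bad} if its singular set has positive $\Hm^s$-measure, and suppose that $\bu$ is bad.

(i) \emph{Reduction of the space.} Corollary \ref{cor:fed} gives a bad entire minimizer on a cone without boundary. Suppose we have one on $\R^k\times C(Z)$, with $k\le N-3$. Apply the corollary with $A=\R^k\times\{o\}$. By Proposition \ref{prop:nc}(2), we get one on a cone $\R^{k+1}\times C(Z')$. By Proposition \ref{prop:nc}(3), finitely many steps lead to a bad entire minimizer on some $M_a$.

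(ii) \emph{Reduction of the solution.} The tangent cones of $M_a$ are $M_a$ and $\R^N$, and all further blow-ups are homogeneous by Lemma \ref{lem:weiss}. So there is a bad homogeneous $\bv$ on a model space. Suppose it is invariant under a $k$-dimensional space of translations, with $0\le k\le N-3$. Apply Corollary \ref{cor:fed} with $A$ the orbit of the vertex. The blow-up at $x\notin A$ is bad and homogeneous, and it keeps these invariances. It is also invariant in the radial direction at $x$, because dilations about the vertex with factors $1+tr_j$ converge to translations in that direction.

We thus reach $k=N-2$. By Lemma \ref{lem:2d} the resulting minimizer is planar, so it is not bad. This contradiction finishes the proof.
\end{proof}

\begin{remark}\label{rem:three}
Let $N=3$, and suppose that all blow-ups at $x$ are homogeneous. Then $\Sg_\varepsilon(\bu)$ does not accumulate at $x$. Indeed, let $x_j\in\Sg_\varepsilon(\bu)\setminus\{x\}$ tend to $x$, and blow up at the scales $d(x,x_j)$. As in Corollary \ref{cor:fed}, the limit has a singular point at distance $1$ from the vertex. By homogeneity it has a ray of singular points, contrary to Corollary \ref{cor:main}.
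\end{remark}

\appendix
\section{Accumulation of singular points in dimension three}

We prove Theorem \ref{thm:ex}. The space is a slowly varying, nearly Euclidean cone, with a small conical singularity along the $x_3$-axis. Its cross-sections force any free boundary through the vertex to swing across this axis infinitely often. A maximum principle then shows that some free boundary does pass through the vertex.

Here $m=1$ and $r=|x|$. Balls and distances are taken in coordinates. We use three more known results.
\begin{enumerate}
\item[(E1)] Nonzero homogeneous entire minimizers on $\R^3$ are half-plane solutions \cite{CJK04}. The same follows for every entire minimizer on $\R^3$ with a free boundary: its blow-downs are homogeneous by \eqref{eq:weiss}, and Lemma \ref{lem:liou} applies.
\item[(E2)] Suppose Riemannian metrics converge smoothly, and minimizers of $J$ for them converge uniformly to a minimizer with smooth free boundary. Then the free boundaries are eventually smooth, and the convergence is locally smooth up to them. See \cite{AC81,KN77}, and \cite{LS20} for the Riemannian setting.
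\item[(E3)] A compact $N$-dimensional stratified space with an iterated edge metric is $RCD(K,N)$ if $\mathrm{Ric}\ge K$ on its regular part and its cone angles in codimension two are at most $2\pi$ \cite{BKMR21}.
\end{enumerate}

\subsection{The space}
For a trace-free symmetric $2$-tensor $k$ on the round sphere $(S^2,\gamma)$ and $e\in S^2$, put
\[
f_k(e)=\frac1{4\pi}\int_{\{y>0\}}k(\nabla y,\nabla y)\,d\omega,\qquad y(\omega)=e\cdot\omega .
\]
The map $k\mapsto f_k$ commutes with rotations. So $Vf_k=f_{\mathcal L_Vk}$ for each rotation field $V$, and $\|f_k\|_{C^1}\le C\|k\|_{W^{1,1}}$.

Let $P_l$ be the Legendre polynomial, and let $k$ be the trace-free Hessian of $P_l(n\cdot\omega)$, where $n\in S^2$. Schur's lemma gives $f_k(e)=c_lP_l(n\cdot e)$. Taking $e=n$, we find $4c_l=\int_0^1P_l''(y)(1-y^2)^2dy$. Thus $c_2>0$. For odd $l\ge3$, Legendre's equation gives
\[
4c_l=\frac{P_l'''(0)}{(l-2)(l+3)}\ne0 .
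\]

Fix a small $z_0>0$ and $n\in S^2$ with $|n-e_3|=z_0/4$. Choose even continuous functions $E_0,E_1$, with values in $[0,1]$ and support in $[-2z_0,2z_0]$, such that
\[
E_0+E_1=1\text{ on }[-z_0,z_0],\qquad E_0=1\text{ on }[-z_0/2,z_0/2],\qquad E_1(z_0)=1 .
\]
Approximate them uniformly by even polynomials. Subtract constants of size $O(z_0)$ so that their odd primitives have no $P_1$-component. The values of $c_l$ then provide tensors $k_s=k+k'\cos s+k''\sin s$ for which $f_s=f_{k_s}$ satisfies
\begin{equation}\label{eq:b}
\begin{gathered}
\nabla f_s(e)=b_s(z)(n-ze),\qquad z=n\cdot e,\\
b_s(z)=-z+4z_0\big(E_0(z)\cos s+E_1(z)\sin s\big)+O(z_0^2).
\end{gathered}
\end{equation}
Finally we cut off $k_s$ near $\pm e_3$. This change can be made arbitrarily small in $W^{1,1}$, so the formula for $\nabla f_s$ still holds up to an error $z_0^4$.

We use two parameters $0<\beta\ll\delta\ll1$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly for $\beta\le\beta(\delta)$. Put
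\[
\gamma_s=(1-A\delta)\,\gamma(e^{\delta k_s}\cdot,\cdot),\qquad C_s=(\R^3,dr^2+r^2\gamma_s).
\]
The area form of $\gamma_s$ is $1-A\delta$ times the round one. For a large fixed $A$, its curvature is at least $1+\delta$.

Choose a smooth $\chi:S^2\to[0,1]$ that vanishes near $\pm e_3$ and equals $1$ near the supports of all $k_s$. For $r\le1$ take the metric
\[
dr^2+r^2e^{-2\chi/\sqrt\tau}\gamma_{s(r)},\qquad\tau=\beta^{-1}-\log r,\quad s(r)=\log(\beta\tau).
\]
Join it to the Euclidean metric on $\{r\ge2\}$ by a fixed radial cutoff. The result is rotationally symmetric near the $x_3$-axis. There we multiply the coefficient of $d\theta^2$ by $(1-\beta\zeta)^2$, where $\theta$ is the angle about the axis. Here $\zeta$ is a fixed axisymmetric cutoff, equal to $1$ near the axis and supported close to it, which is independent of $r$ for $r\le2$ and of $x_3$ for $|x_3|\ge3$. This defines a metric $g$ on the torus $X=\R^3/12\mathbb Z^3$.

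For $r\le1$, the metric $g$ is exactly conical near the axis. If $\delta$ is fixed and $\beta\to0$, dilations of $(B_1,g)$ subconverge to balls in the cones $C_s$, or to these cones. The convergence is smooth off the axis.

\begin{lemma}
$(X,g)$ is an $ncRCD(-1,3)$ space without boundary.
\end{lemma}

\begin{proof}
For $r\ge1$ the curvature off the axis is $o(1)$. For $r\le1$ write $g=dr^2+r^2h(r)$ and $E=\frac12h^{-1}r\partial_rh$. Then $\tr E=-\chi\tau^{-3/2}$. Since $|\nabla\chi|\le C\sqrt\chi$, we also have $|E|+|\nabla^hE|\le C\sqrt\chi/\tau$. The Riccati equation gives
\[
r^2\mathrm{Ric}(\partial_r,\partial_r)=-\tr E-r\partial_r\tr E-|E|^2\ge\tfrac12\chi\tau^{-3/2}.
\]
By the Codazzi and Gauss equations, the mixed entries of $r^2\mathrm{Ric}$ are $O(\sqrt\chi/\tau)$, and its tangential block is at least $\delta/2$. As $\tau\ge1/\beta$, we get $\mathrm{Ric}\ge0$ for small $\beta$.

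To treat the origin, let $T$ be large. Cut off $ds/d\tau$ on $[T,2T]$, so that $s$ is constant afterwards. Then replace $\tau^{-1/2}$, for $\tau\ge3T$, by a convex nonincreasing function $\kappa(\tau)$ that is eventually constant. In this last range the radial entry is at least $\chi|\kappa'|$ and the mixed entries are $O(\sqrt\chi|\kappa'|)$. So the Ricci bound persists. The new metrics are exact cones near $0$, and (E3) applies to them. They converge to $g$ in the measured Gromov--Hausdorff sense as $T\to\infty$. Hence $X$ is $ncRCD(-1,3)$. No tangent cone is a half-space, so $\partial X=\emptyset$.
\end{proof}

\subsection{The motion of the normal}
For $|\lambda|\le1$, let $(\mathrm P_\lambda)$ be the problem of minimizing $J_Q$ on the slab $\{|x_3|<5\}\subset X$, with boundary values $0$ at the bottom and $5+\lambda$ at the top. We take $Q=1$ for $x_3<4$ and $Q=0$ above. At the end we shall restrict to $B_1$.

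Minimizers exist by the direct method. They are harmonic and positive for $x_3>4$, and continuous up to the top. For the flat metric, the computation \eqref{eq:calib} shows that $(x_3+\lambda)^+$ is the only minimizer. So every minimizer $u$ for $g$ is $o(1)$-close to it in $L^2$. By Section \ref{sec:lip}, $u$ is uniformly Lipschitz on $\{|x_3|\le9/2\}$, and the closeness is uniform there. The proof of Lemma \ref{lem:nd} uses only competitors below $u$, so it applies to the extension of $u$ by zero across the bottom. Thus $u=0$ for $x_3\le-2$, and $F(u)$ lies within $o(1)$ of $\{x_3=-\lambda\}$. By Lemma \ref{lem:cpt} and (E1),
\begin{equation}\label{eq:allflat}
u\text{ is $o(1)$-flat in every ball of radius at most $2$ centered on }F(u).
\end{equation}

We first study the cones $C_s$. When $u$ is $o(1)$-flat in $B_r(0)$, we write $e(r)$ for a corresponding normal. It is determined up to $o(1)$. Put $\psi_u=r\partial_ru-u$ on $\{u>0\}$.

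\begin{lemma}\label{lem:drift}
Let $u$ be a minimizer of $J$ in $B_1\subset C_s$ that is $o(1)$-flat in $B_r(0)$ for all $r\le1$. Then
\begin{align}
|\psi_u|&\le r\big(C\delta+o(1)r^{1/2}\big)&&\text{for }r\le1/2,\label{eq:d1}\\
\psi_u&=-\delta\big(\nabla f_s(e(r))\cdot x+o(1)r\big)&&\text{for }r\le\delta^2.\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
Write $\psi=\psi_u$. By (E2), on each dyadic annulus in $B_{1/2}$ the rescaled function $u$ is smoothly $o(1)$-close to a half-plane solution. So $\eta:=\sup_{B_{1/2}}|\psi|/r=o(1)$. Let $\nu$ be the inner normal of $\{u>0\}$. Differentiating the family of dilations of $u$ gives
\[
\Delta\psi=0\text{ in }\{u>0\},\qquad\partial_\nu\psi=u_{\nu\nu}\psi\text{ on }F(u)\setminus\{0\},\qquad ru_{\nu\nu}=o(1).
\]
Next let $V$ be a rotation field, and let $h(r)$ be smooth with compact support in $(0,1)$. The flow of $hV$ preserves volume, and $uVu$ has zero integral on each sphere. So stationarity of $u$ along this flow reads
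\begin{equation}\label{eq:noether}
2\int h'r^{-1}\psi\,Vu\,dx=\int hr^{-2}(\mathcal L_V\gamma_s^{-1})(du,du)\,dx .
\end{equation}

Consider a sequence of such minimizers with $\delta_j\to0$ and $s_j\to s$. Take $r_j\to0$ with $e(r_j)\to e$, and numbers $a_j\ge\delta_j$. Suppose that the functions $\psi_j(r_jx)/(a_jr_j)$ are bounded by $C(|x|+|x|^{3/2})$. By Schauder estimates they subconverge, up to the boundary and away from $0$, to a harmonic function on $\{e\cdot x>0\}$ with zero Neumann data. By even reflection and Liouville's theorem, the limit is $p\cdot x$ with $p\perp e$.

Rescale \eqref{eq:noether}, divide by $a_j$, and use $\mathcal L_V\gamma_s^{-1}=-\delta\mathcal L_Vk_s+O(\delta^2)$. With $I=4\pi\int hr^2dr$, the left side tends to $I\,p\cdot V(e)$. The right side tends to $-I\lim(\delta_j/a_j)\,Vf_s(e)$. Hence
\begin{equation}\label{eq:p}
p=-\lim(\delta_j/a_j)\,\nabla f_s(e).
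\end{equation}

Let $H=\sup_{B_{1/2}}|\psi|/(r(\delta+\eta r^{1/2}))$, and suppose $H_j\to\infty$. Choose radii $r_j$ at which half of this supremum is attained. Then $H_j\le2r_j^{-1/2}$, so $r_j\to0$. With $a_j=H_j(\delta_j+\eta_jr_j^{1/2})$ the limit above is nonzero, while \eqref{eq:p} gives $p=0$. So $H$ is bounded, which is \eqref{eq:d1}. For $r_j\le\delta_j^2$ we may now take $a_j=\delta_j$, and \eqref{eq:p} gives \eqref{eq:d2}.
\end{proof}

\begin{lemma}\label{lem:swing}
For small $\delta$ there is $\Lambda=\Lambda(\delta)$ such that the following holds for small $\beta$. Let $u$ solve $(\mathrm P_\lambda)$, and let $0<r\le1$ with $r\ge\Lambda\dist(0,F(u))$.
\begin{enumerate}
\item If $\pm\sin s(r)\ge1/\sqrt2$, then $\pm e_3\cdot e(r)\ge z_0/2$.
\item If $|e_3\cdot e(r)|\le z_0/8$, then $r\le\delta^3$ and $|e_3\cdot\nabla f_{s(r)}(e(r))|\ge z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
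Take $\Lambda\ge1/\delta$, so that $e(r)$ is defined by \eqref{eq:allflat}. With $t=-\log r$, put
\[
z(t)=\frac3{2\pi r}\int_{S^2}u(r\omega)\,n\cdot\omega\,d\omega=n\cdot e(r)+o(1).
\]
For a minimizer as in Lemma \ref{lem:drift}, we have $z'(t)=-\frac3{2\pi r}\int\psi_u(r\omega)\,n\cdot\omega\,d\omega$. By \eqref{eq:d1}, $z$ varies by $o(1)$ on $[0,t_0]$, where $t_0=3\log(1/\delta)$. By \eqref{eq:d2} and \eqref{eq:b}, for $t\ge t_0$,
\begin{equation}\label{eq:step}
z(t+1)-z(t)=\delta\big[(1-z(t)^2)\,b_s(z(t))+O(z_0^4)\big].
\end{equation}
Both statements hold for our $u$, with $s=s(r)$, in the given range of $r$. Indeed, if they failed along a sequence $\beta\to0$, $\Lambda\to\infty$, we would dilate so that the offending time is at most $t_0$. A limit would be a minimizer on some $C_s$ with $0$ on its free boundary. By \eqref{eq:allflat} it would satisfy Lemma \ref{lem:drift}, a contradiction.

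Thus $z=n_3+o(1)$ for $t\le t_0$, where $n_3=1-z_0^2/32$. In each unit of time, $z$ changes by $o(1)$ and $s$ increases by at most $\beta$. Since $b_s(z)=-z+O(z_0^2)$ for $|z|\ge2z_0$, \eqref{eq:step} keeps $|z|\le1-z_0^2/64$. In this range the increment has the sign of $b_s$, and size at least $c\delta$, wherever $|b_s|\ge z_0/2$.

When $s$ is within $1/10$ of $\pi/4$ modulo $2\pi$, we have $b_s\ge z_0/2$ on $[-1,z_0]$. As $\beta\ll\delta$, it follows that $z\ge z_0-o(1)$ by the time $s\equiv\pi/4$. This bound persists until $s\equiv3\pi/4$, because $b_s(z_0)\ge z_0$ in between. The opposite sign is symmetric. Since $|n-e_3|=z_0/4$, we obtain (1).

In (2) we have $|n\cdot e(r)|\le3z_0/8$, so $t\ge t_0$. By (1), $|\cos s|\ge1/\sqrt2$. Therefore $|b_s(n\cdot e(r))|\ge2z_0$, and \eqref{eq:b} gives the claim.
\end{proof}

\subsection{A free boundary through the vertex}

\begin{proposition}\label{prop:vertex}
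For small $\delta$ and sufficiently small $\beta$, some solution $u$ of some $(\mathrm P_\lambda)$ has $0\in F(u)$.
\end{proposition}

\begin{proof}
Consider the set of $\lambda$ for which some solution $u$ has $u(0)=0$, and the set of $\lambda$ for which some solution $v$ has $0\in\overline{\{v>0\}}$. Both are closed, by compactness and nondegeneracy. They cover $[-1,1]$ and contain $-1$ and $1$ respectively. So they share a value $\lambda$, and $\lambda=o(1)$. The minimum and the maximum of two solutions are solutions, so we may assume $u\le v$. It suffices to prove $u=v$. Suppose not.

(i) \emph{A barrier.} From each dyadic interval of each half-axis that meets $F(u)$, choose one point of $F(u)$. Let $\mathcal C$ be the set of chosen points, and let $\ell=\dist(\cdot,\mathcal C\cup\{0\})$. Let $\phi$ be a cutoff equal to $1$ on $[0,1/4]$ and supported in $[0,1/2]$. Put
\[
w=\phi(r)r^{-1/2}+A_1(26-x_3^2)+a_1\sum_{c\in\mathcal C}\phi\Big(\frac{|x-c|}{|c|}\Big)|x-c|^{-1/2}.
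\]
The supports in the sum have bounded overlap, and $\Delta|x|^{-1/2}=-\frac14|x|^{-5/2}$ in $\R^3$. So, for fixed $A_1$ large and $a_1$ small,
\[
w\asymp\ell^{-1/2},\qquad|Dw|\le Cw^3,\qquad|D^2w|\le Cw^5,\qquad\Delta_gw\le-w^5/C .
\]
Here we used that $w$ is axisymmetric near the axis, so that the cone angle does not affect its Laplacian.

Let $\vartheta(x_3)$ be a cutoff equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Set $\Psi=w-\epsilon\vartheta uw^3$. On the support of $\vartheta$, the function $u$ is uniformly Lipschitz and $u\le C\ell$. Hence $\Delta_g(\vartheta uw^3)=O(w^5)$ off $F(u)\cup\{0\}$. For a small fixed $\epsilon$, we conclude that $w/2\le\Psi\le w$, and that $\Psi$ is strictly superharmonic off this set.

The function $(v-u)/\Psi$ is continuous. It vanishes on $\mathcal C\cup\{0\}$ and on the boundary of the slab. So it has a maximum $M>0$ at some other point $x$. By the maximum principle, $x\in F(u)$. Thus
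\begin{equation}\label{eq:touch}
v-Mw\le(1-\epsilon Mw^3)\,u\quad\text{near }x,\qquad v(x)=Mw(x).
\end{equation}

(ii) \emph{We claim that $v(x)=o(1)\ell(x)$.} Put $R=v(x)$, which is $o(1)$. Suppose $\ell(x)\le CR$ along a sequence $\delta\to0$. Then $M\le CR^{3/2}$. Rescale about $x$ by $R$. By (E1), $u$ subconverges to some $(e\cdot y)^+$. The limit of $v$ lies above this function and equals $1$ at $0$. It cannot be positive and harmonic on $\R^3$, so by (E1) it is $(e\cdot y+1)^+$. At the point corresponding to $y=Te$ we therefore have $v-u\ge R/2$ and $\ell\ge u/C\ge TR/(2C)$. This gives $M\ge T^{1/2}R^{3/2}/C'$, a contradiction for large $T$.

(iii) \emph{The free boundary condition.} Suppose that the metric and $F(u)$ are smooth near $x$, with inner normal $\nu$, and that
\begin{equation}\label{eq:good}
|\nabla v(x)|\ge1-o(1)\frac{v(x)}{\ell(x)},\qquad\partial_\nu w(x)=o(1)w(x)^3 .
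\end{equation}
We show that this is impossible. Put $a=Mw(x)^3\asymp v(x)/\ell(x)$, which is $o(1)$ by (ii). Since $|\nabla u|=1$ on $F(u)$, \eqref{eq:touch} gives $\nabla v=\sigma\nu+M\nabla w$ at $x$, with $0\le\sigma\le1-\epsilon a$. Hence $|\nabla v(x)|^2\le1-\epsilon a+o(1)a$. This contradicts \eqref{eq:good} when $\delta$ is small.

(iv) \emph{Passing to $\beta=0$.} Fix a small $\delta$, and suppose $u\ne v$ along a sequence $\beta\to0$. With $r=|x|$, replace $u,v,w,M$ by
\[
r^{-1}u(r\,\cdot),\qquad r^{-1}v(r\,\cdot),\qquad r^{1/2}w(r\,\cdot),\qquad r^{-3/2}M .
\]
Then $|x|=1$, the relations above are preserved, and $M\le\ell(x)^{3/2}\le1$. Pass to a subsequence and denote limits by bars. The limit metric is smooth away from $0$.

By \eqref{eq:allflat} and (ii), $\bar u$ and $\bar v$ are $o(1)$-close to the same half-plane solution. Its plane can be taken through $0$, because $u(0)=0$ and $0\in\overline{\{v>0\}}$. By (E2) the closeness is smooth near the free boundaries in $\{1/2\le|y|\le3\}$. Therefore
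\begin{equation}\label{eq:smooth}
|\nabla^2\bar v|=o(1)\text{ in $\{\bar v>0\}$ near }\bar x,\qquad
|\bar\nu\cdot(\bar x-c)|\le o(1)|\bar x-c|,
\end{equation}
for $c=0$ and for all $c\in F(\bar u)$ in that annulus. Bounds of this form imply \eqref{eq:good}. For its first part, integrate from the free boundary of $v$, where $|\nabla v|=1$. For its second part, note that $w$ is a sum of functions radial about such points $c$ and of a term in $x_3^2$. The gradient of the latter is $o(1)$ on $F(u)$.

If $\bar M>0$, then $\ell(x)$ stays away from $0$. So \eqref{eq:touch} passes to the limit, and (iii) applied to $\bar u,\bar v$ gives a contradiction. Hence $\bar M=0$. Since $v-u\le Mw$, we get $\bar u=\bar v$, and then $0\in F(\bar u)$.

If $\bar x$ is off the axis, then $u$ and $v$ converge smoothly near $\bar x$, by (E2). So \eqref{eq:smooth} gives \eqref{eq:good} for small $\beta$, and (iii) again gives a contradiction.

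(v) \emph{Sliding along the axis.} It remains to treat $\bar x=\pm e_3$, with $M\to0$. Since $0\in F(\bar u)$, Lemma \ref{lem:swing}(2) applies at the scale $r$. Together with \eqref{eq:d2}, it shows that $\psi_{\bar u}$ has one sign and is bounded away from $0$ near the segment $[\frac13,3]\bar x$. Say it is positive; the other case uses dilations in the opposite direction. From now on constants may depend on $\delta$.

It follows that $F(\bar u)$ meets this segment only at $\bar x$, and does so transversally. So $F(u)$ meets the segment for small $\beta$, and all such intersections tend to $\bar x$. By the choice of $\mathcal C$, we get $w(x)\to\infty$.

Fix a small ball $B$ about $\bar x$ near which $g$ is conical, and a thin collar $U$ of $\partial B$. On $U$ the function $w$ stays bounded, so $v-u\le CM$. Also $\psi_v\ge1/C$ in $\{v>0\}$ near $U$, for small $\beta$. Near the free boundary this follows from (E2), because $F(\bar u)\cap\overline U$ misses the axis. Elsewhere $\psi_v$ is harmonic and bounded, so it converges uniformly.

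The dilations $v_t(y)=e^tv(e^{-t}y)$ are minimizers in $B$. For small $t$ they decrease on $U$ at a definite rate wherever they are positive. So for $t=C'M$,
\[
v_t\le(v-CM)^+\le u\quad\text{on }U.
\]
This inequality extends to $B$. Indeed, $\tilde u=\max\{u,v_t\}$ is a minimizer in $B$. Each component of $\{u>0\}\cap B$ meets $U$, and on it $\tilde u-u$ is harmonic, nonnegative and somewhere zero. So $\tilde u=u$ on $\overline{\{u>0\}}$. Then $\tilde u-u$ is harmonic wherever it is positive, and hence it vanishes.

In particular $v_t(x)=0$. The Lipschitz bound now gives $Mw(x)=v(x)\le Ct\le C''M$. This contradicts $w(x)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Restrict the minimizer of Proposition \ref{prop:vertex} to $B_1$, where $Q\equiv1$, and put $x_0=0$. Lemma \ref{lem:swing}(1) holds at every scale, and $s(r)\to\infty$ as $r\to0$. By \eqref{eq:allflat}, $u(re_3)$ is positive for some arbitrarily small $r$ and zero for others. So $F(u)$ meets the positive half-axis at points $x_j\to0$.

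The tangent cone at each $x_j$ is $\R\times C(S_{2\pi(1-\beta)})$. For small $\varepsilon$, a set $O_\varepsilon$ with property (1) therefore contains no $x_j$. Being open, it does not contain $0$ either, and its complement is not discrete. By Remark \ref{rem:three}, some blow-up at $0$ is not homogeneous.
\end{proof}

\end{document}
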